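# A short proof of the Hsiao–Marinescu expansion via a Hodge decomposition of the Dirac mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao and Marinescu proved that the low-energy spectral function of the Kodaira Laplacian on $L^k$ has a full asymptotic expansion wherever the curvature of $L$ is non-degenerate, with no global hypothesis. We give a short proof for all signatures and form degrees, with all derivatives, and with error $O(k^{-\infty})$. The tools are Taylor's formula, Mehler's formula, basic Sobolev and interior elliptic estimates, and the spectral theorem.

## 1. Statement and context

Let $(M,\Theta)$ be a Hermitian manifold of complex dimension $n$, not assumed compact or complete, with volume form $\Theta^n/n!$. Let $L$ be a Hermitian holomorphic line bundle with curvature endomorphism $\dot R^L$. Let $M(q)$ be the open set where $\dot R^L$ is invertible and has exactly $q$ negative eigenvalues. On $M(q)$, let $W$ be the sum of the negative eigenspaces, and let $I$ be the orthogonal projection of $\Lambda^{0,\bullet}T^*M$ onto the line $\det\overline W^{*}$.

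Let $\Box_k$ be the Gaffney extension of $(\bar\partial+\bar\partial^*)^2$ on $L^k$-valued $(0,\bullet)$-forms. We use only that it is a non-negative, degree-preserving, self-adjoint extension of the operator on $C_c^\infty$. Write $P_k^{(m)}(x,y,\lambda)$ for the kernel of $\mathbf 1_{[0,\lambda]}(\Box_k)$ on $(0,m)$-forms.

**Theorem.** *Let $\Omega\subset M(q)$ be open, let $\eta>0$ and $0\le\lambda_k\le k^{1-\eta}$, and put $P_k=\mathbf 1_{[0,\lambda_k]}(\Box_k)$. Suppose that, for some $C,n_0$ and all large $k$,*
$$\|(1-P_k)u\|\le Ck^{n_0}\|\Box_ku\|\quad\text{for all smooth $(0,q)$-forms $u$ with compact support in }\Omega. \tag{G}$$
*Then there are $b_j\in C^\infty(\Omega,\operatorname{End}\Lambda^{0,q}T^*M)$, independent of $(\lambda_k)$, such that for every compact $K\subset\Omega$ and all $\ell,N$,*
$$\Big\|P_k^{(q)}(x,x,\lambda_k)-\sum_{j<N}b_j(x)k^{n-j}\Big\|_{C^\ell(K)}=O(k^{n-N}),$$
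$$\big\|P_k^{(m)}(x,x,\lambda_k)\big\|_{C^\ell(K)}=O(k^{-N})\qquad(m\ne q).$$
*Moreover $b_0=(2\pi)^{-n}|\det\dot R^L|\,I$.*

By the spectral theorem, **(G) holds automatically if $\lambda_k\ge k^{-n_0}$.** This gives the main theorem of [HM].

**Corollary** ([HM, Theorem 1.1]). *Fix $q$ and $N_0\ge1$. There are smooth sections $b^{(m)}(x,k)$ on $M(q)$, with $b^{(m)}=0$ for $m\neq q$ and $b^{(q)}\sim\sum_j b_jk^{n-j}$ in $C^\infty(M(q))$, such that for all $D\Subset M(q)$ and all $\ell$,*
$$\big\|P_k^{(m)}(x,x,k^{-N_0})-b^{(m)}(x,k)\big\|_{C^\ell(D)}\le C_{D,\ell}\,k^{3n+\ell-N_0}.$$
*The leading coefficient is $b_0=(2\pi)^{-n}|\det\dot R^L|\,I$.*

*Proof.* Take $b^{(q)}(x,k)=P_k^{(q)}(x,x,k^{-1})$, and apply the Theorem on $M(q)$ with $\lambda_k=k^{-1}$ and with $\lambda_k=k^{-N_0}$. The left side is in fact $O(k^{-\infty})$. ∎

For $\lambda_k=0$, condition (G) is the "small spectral gap" of [HM]. So the Theorem also contains their Bergman kernel expansion [HM, Theorem 1.6].

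### Previous proofs

The only proof of the full Corollary that I know is the original one. It passes to the circle bundle and uses Hsiao's microlocal Hodge decomposition of the Kohn Laplacian [Hs], which rests on Fourier integral operators with complex phase. Other arguments cover parts of the Theorem.

- **Compact $M=M(0)$.** After Tian's work [Ti], the expansion was proved by Catlin [Ca] and Zelditch [Ze]. More elementary proofs are due to Berman–Berndtsson–Sjöstrand [BBS], Hezari–Kelleher–Seto–Xu [HKSX] and Tsai [Ts]. These concern holomorphic sections.
- **Compact $M=M(q)$.** Berman–Sjöstrand [BS] use complex phases. Ma–Marinescu [MM1, MM2] use the method of Dai–Liu–Ma [DLM]: a spectral gap, localization by finite propagation speed, and weighted resolvent estimates.
- **Arbitrary $M$, with $q=0$.** Under a local gap condition, Hou [Ho] obtains the pointwise Bergman expansion by a symbol calculus. Chiang [Ch2] obtains full local expansions, also at certain degenerate points, from resolvent estimates and the Helffer–Sjöstrand formula.
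- **Arbitrary $M$ and $q$.** Chiang [Ch1] gives a simple scaling proof of the leading term.

### What is new

The contribution is the proof. After rescaling at a point with $t=k^{-1/2}$, we split the Dirac mass, as a formal power series in $t$, in the form
$$\delta=g+\mathbf H^rh,\qquad \mathbf Hg=0,$$
where $\mathbf H$ is the Taylor series of $k^{-1}\Box_k$ and $r$ is arbitrary. Up to negligible errors, $P_k$ fixes the first term and kills the second. Hence $g$ is the expansion of the kernel.

The only operator whose inverse needs an estimate is the flat model, in degrees other than $q$, where the inverse is an explicit Gaussian integral. There is no phase function, stationary phase or symbol calculus. There is also no extension of the geometry to $\mathbb C^n$, no spectral gap or resolvent estimate for a perturbed operator, and no localization theorem. The better error and the wider range of $\lambda_k$ are by-products. The separate results of [HM] on the off-diagonal phase, on closed formulas for $b_1,b_2$, and on the degenerate set are not treated here.

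Several ingredients are borrowed ideas. The Taylor expansion of the rescaled operator and the parity argument come from [DLM, MM2]. Lemma 3 is a weighted form of the scaling bounds in [Be, HM]. Formula (8) is a formal version of Kohn's formula for the Bergman projection [FK], and the degrees $q\pm1$ are also exploited in [BS, MM1, HM]. Recognizing a kernel by approximate reproduction and approximate harmonicity is the strategy of [BBS, HKSX, HM]. No result of these works is assumed.

We use elliptic regularity and the following textbook estimate. It is the interior estimate [Ta, Ch. 5, §11], iterated and combined with Sobolev's inequality. If $Q$ is a first-order elliptic system with smooth coefficients on the closed unit ball of $\mathbb R^{2n}$, then for smooth $w$,
$$|\partial^\alpha w(0)|\le C\sum_{j=0}^{n+|\alpha|}\|Q^{2j}w\|_{L^2}. \tag{E}$$
Here $C$ depends only on $\alpha$, the dimensions, the ellipticity constant, and bounds for finitely many derivatives of the coefficients.

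## 2. Rescaling

Fix a compact set $K\subset\Omega$ inside a chart on which $L$ is trivial, and let $p\in K$. Make an affine change of coordinates, and multiply the frame of $L$ by the exponential of a holomorphic quadratic polynomial. This gives coordinates $z$ centred at $p$ and a holomorphic frame $e_L$ with
$$\Theta(p)=i\sum dz_j\wedge d\bar z_j,\qquad |e_L|=e^{-\phi},\qquad \phi=\tfrac12\sum\mu_j|z_j|^2+O(|z|^3).$$
The $\mu_j$ are the eigenvalues of $\dot R^L(p)$, ordered so that $\mu_j<0$ exactly for $j\le q$.

Let $e_1,\dots,e_n$ be the Gram–Schmidt orthonormalization of $d\bar z_1,\dots,d\bar z_n$. Write $\Theta^n/n!=V\,dv$, where $dv$ is $2^n$ times Lebesgue measure, so that $V(0)=1$.

These data are defined on a ball $\{|z|\le2\varepsilon\}\subset\Omega$, with $\varepsilon\le 1$ independent of $p$. They are bounded in $C^\infty$ uniformly in $p$, and the metric and the $|\mu_j|$ are uniformly bounded below. **All estimates below are therefore uniform in $p\in K$.** The choices need not depend continuously on $p$.

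The frame $V^{-1/2}e_J\otimes(e^{\phi}e_L)^k$, $J\subset\{1,\dots,n\}$, identifies forms on the ball with functions valued in $\Lambda=\Lambda^\bullet\mathbb C^n$. It turns the $L^2$ product into that of $L^2(dv)$. In this frame
$$\bar\partial+\bar\partial^*=\sum_{\nu=1}^{2n}a_\nu(z)\partial_\nu+kB(z)+c(z),\qquad B=(\bar\partial\phi\,\wedge)+(\bar\partial\phi\,\wedge)^*,$$
where the matrices $a_\nu,B,c$ are smooth and independent of $k$, and $B(0)=0$.

Put $t=k^{-1/2}$ and $\tilde u(z)=t^nu(tz)$. This dilation preserves $L^2$ norms. It turns $t(\bar\partial+\bar\partial^*)$ and $k^{-1}\Box_k$ into
$$D(t)=\sum_\nu a_\nu(tz)\partial_\nu+t^{-1}B(tz)+t\,c(tz),\qquad H(t)=D(t)^2. \tag{1}$$
Since $B(0)=0$, the coefficients are smooth at $t=0$. Denote the Taylor series in $t$ by
$$\mathbf D=\sum_{j\ge0}t^jD_j,\qquad \mathbf H=\mathbf D^2=\sum_{j\ge0}t^jH_j.$$
The following properties are inherited from (1).

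- The $D_j$ and $H_j$ are formally symmetric and have polynomial coefficients.
- Each $D_j$ changes the degree by $\pm1$, and each $H_j$ preserves it.
- The substitution $(z,t)\mapsto(-z,-t)$ turns $\mathbf D$ into $-\mathbf D$.

Fix a real $\chi\in C_c^\infty(\{|z|<\varepsilon\})$ equal to $1$ near $0$. Put $\chi_t(z)=\chi(tz)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For every $N$ we have the operator identity
$$\chi_tH(t)=\sum_{j<N}t^jH_j\chi_t+t^NR_N, \tag{2}$$
where $R_N=R_N(t)$ has order at most two, and its coefficients are supported in $|tz|\le\varepsilon$ and are $O(\langle z\rangle^{N+2})$ together with all their $z$-derivatives.

Indeed, Taylor's formula bounds the coefficients of $D(t)-\sum_{j<N}t^jD_j$, and their derivatives, by $Ct^N\langle z\rangle^{N+1}$ on $|tz|\le2\varepsilon$. Squaring gives the bound $Ct^N\langle z\rangle^{N+2}$ for $H(t)-\sum_{j<N}t^jH_j$. Finally, the coefficients of $[\chi_t,H(t)]$ and their derivatives are $O(\langle z\rangle)$, and they are supported where $1\le C|tz|^N$.

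## 3. The model operator

For $\Lambda$-valued functions on $\mathbb C^n$ put
$$|u|_{\ell,N}=\max_{|\alpha|\le\ell}\ \sup_z\ \langle z\rangle^N|\partial^\alpha u(z)|\qquad(\ell\ge0,\ N\in\mathbb Z).$$
Let $\mathcal S$ be the Schwartz space. Let $\mathcal F$ be the space of tempered distributions $f$ for which there is an $\ell$ such that
$$|(u,f)|\le C_N|u|_{\ell,-N}\qquad\text{for all }u\in\mathcal S\text{ and all }N\ge0. \tag{3}$$
Here $(\cdot,\cdot)$ extends the $L^2$ product. A family in $\mathcal F$ is *bounded* if $\ell$ and the $C_N$ can be chosen uniformly.

The space $\mathcal F$ is preserved by differential operators with polynomial coefficients. It contains $\mathcal S$ and the Dirac masses $\delta v$, $v\in\Lambda$, defined by $(u,\delta v)=\langle u(0),v\rangle$.

**Lemma 1.**

(a) *$H_0$ is invertible on the elements of $\mathcal F$ of any degree $m\ne q$.*

(b) *If $g\in\mathcal F$ and $H_0g\in\mathcal S$, then $g\in\mathcal S$.*

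(c) *If $\delta v=g+H_0h$ with $g,h\in\mathcal F$ and $H_0g=0$, then $g(0)=(2\pi)^{-n}|\mu_1\cdots\mu_n|\,Iv$.*

*In* (a) *and* (b), *bounded families of data give bounded families, uniformly in $p$.*

*Proof.* By (1),
$$D_0=\sum_j\big((e_j\wedge)Z_j+(e_j\wedge)^*Z_j^*\big),\qquad Z_j=\partial_{\bar z_j}+\tfrac12\mu_jz_j,\quad Z_j^*=-\partial_{z_j}+\tfrac12\mu_j\bar z_j.$$
We have $[Z_j,Z_j^*]=\mu_j$, and the $Z$'s and $Z^*$'s with different indices commute. So on the coefficient of $e_J$,
$$H_0=\sum_jZ_j^*Z_j+\sum_{j\le q}\mu_j+\sigma_J,\qquad \sigma_J=\sum_{j\in J}\mu_j-\sum_{j\le q}\mu_j.$$
Note that $\sigma_J=0$ for $J=\{1,\dots,q\}$, and $\sigma_J\ge\min_j|\mu_j|>0$ for every other $J$.

On this coefficient, define $E_s$ for $s>0$ by Mehler's kernel
$$E_s(z,w)=e^{-s\sigma_J}\,e^{i\sum\mu_j\operatorname{Im}(z_j\bar w_j)}\,\gamma_s(z-w),\qquad \gamma_s(z)=\prod_j\beta_je^{-\kappa_j|z_j|^2}, \tag{4}$$
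$$\beta_j=\frac{|\mu_j|}{2\pi(1-e^{-s|\mu_j|})},\qquad \kappa_j=\frac{|\mu_j|}2\coth\frac{s|\mu_j|}2.$$
It satisfies $(\partial_s+H_0)E_s(\cdot,w)=0$. For $w=0$ this amounts to $\kappa_j'=\mu_j^2/4-\kappa_j^2$ and $\beta_j'/\beta_j=|\mu_j|/2-\kappa_j$. The general case follows because $u\mapsto e^{i\sum\mu_j\operatorname{Im}(z_j\bar w_j)}u(z-w)$ commutes with every $Z_j$ and $Z_j^*$.

We have $\int\gamma_s\,dv=\prod_j2/(1+e^{-s|\mu_j|})$ and $\kappa_j\ge|\mu_j|/2$. Hence every moment of $\gamma_s$ is bounded uniformly in $s>0$. As $s\to0$, $\gamma_s$ is an approximate identity. Now differentiate
$$E_su(z)=e^{-s\sigma_J}\int\gamma_s(y)\,e^{-i\sum\mu_j\operatorname{Im}(z_j\bar y_j)}\,u(z-y)\,dv(y)$$
and use $\langle z\rangle^N\le C\langle y\rangle^{|N|}\langle z-y\rangle^N$. This gives
$$|E_su|_{\ell,N}\le C_{\ell,N}\,e^{-s\sigma_J}|u|_{\ell,N}\qquad(s>0,\ N\in\mathbb Z). \tag{5}$$

The kernel (4) is Hermitian, so by (5) the operators $E_s$ and $G_T=\int_0^TE_s\,ds$ act on $\mathcal S$ and, by duality, on $\mathcal F$. Integrating the heat equation and taking adjoints gives, on both spaces,
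$$1-E_T=H_0G_T=G_TH_0. \tag{6}$$

(a) In degree $m\neq q$ all $\sigma_J$ are positive. By (5) we may let $T\to\infty$ in (6), and $G_\infty$ is the inverse.

(b) By (6), $g=E_1g+G_1H_0g$. The second term lies in $\mathcal S$. So does the first, by (3), since the Gaussian decay in (4) gives
$$|\partial_z^\alpha E_1(\cdot,z)|_{\ell,-N}\le C\langle z\rangle^{\ell+|\alpha|-N}\quad\text{for every }N\ge 0.$$

(c) By (6), $E_sg=g$ for all $s$. Therefore
$$g=\frac1TG_Tg=\frac1T\int_0^TE_s(\delta v)\,ds-\frac1T(h-E_Th).$$
As $T\to\infty$, the last term tends to $0$ as a distribution, by (5). By (4), $E_s(\delta v)\to\gamma_\infty Iv$ as $s\to\infty$, where $\gamma_\infty=\prod_j\frac{|\mu_j|}{2\pi}e^{-|\mu_j||z_j|^2/2}$. So $g=\gamma_\infty Iv$. ∎

## 4. The Hodge decomposition of the Dirac mass

This section takes place in the space $\mathcal F[[t]]$ of formal power series, so no convergence is involved.

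**Lemma 2.** *For each $v\in\Lambda$ there is a series $g^v=\sum_j t^jg_j^v\in\mathcal S[[t]]$ of form degree $q$ such that, for every $r\ge1$,*
$$\mathbf Hg^v=0,\qquad \delta v=g^v+\mathbf H^rh\quad\text{for some }h\in\mathcal F[[t]]. \tag{7}$$
*It depends linearly on $v$, and only on the degree $q$ part of $v$. Moreover:*

(i) *$g^v_0(0)=(2\pi)^{-n}|\mu_1\cdots\mu_n|\,Iv$, and $g^v_j(0)=0$ for odd $j$;*

(ii) *$(g^v,g^w)=\langle g^v(0),w\rangle$ as formal series, for all $w\in\Lambda$.*

*For $|v|\le1$ and fixed $r$, each coefficient of $g^v$ is bounded in $\mathcal S$ and each coefficient of $h$ is bounded in $\mathcal F$, uniformly in $p$.*

*Proof.* On series with no component of degree $q$, the operator $\mathbf H$ is invertible, because its constant term $H_0$ is invertible by Lemma 1(a).

Write $\delta v=f+f'$, where $f$ is the component of degree $q$. Neither $f'$ nor $\mathbf Df$ has a component of degree $q$. So we may define
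$$g=f-\mathbf D\mathbf H^{-1}\mathbf Df,\qquad h=\mathbf D\mathbf H^{-r-1}\mathbf Df+\mathbf H^{-r}f'. \tag{8}$$
Since $\mathbf D^2=\mathbf H$, we get $\mathbf Dg=0$ and $\mathbf H^rh=\delta v-g$. This is (7), with $g^v=g$. The series $g$ has pure degree $q$, because $\mathbf H$ is injective in the other degrees.

The equation $\mathbf Hg=0$ reads $H_0g_j=-\sum_{i=1}^jH_ig_{j-i}$. By induction and Lemma 1(b), every $g_j$ lies in $\mathcal S$. The bounds are uniform, since each coefficient involves only finitely many applications of Lemma 1 and of the $D_j$.

The constant term of (7) with $r=1$ gives $g_0(0)$, by Lemma 1(c). The substitution $(z,t)\mapsto(-z,-t)$ fixes $f$ and changes the sign of $\mathbf D$, so it fixes $g$. Thus $g_j(-z)=(-1)^jg_j(z)$, which completes (i).

For (ii), write $\delta w=g^w+\mathbf Hh'$. Then $(g^v,\delta w-g^w)=(\mathbf Hg^v,h')=0$. ∎

## 5. Back to the manifold

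Let $\mathcal E_k$ be the range of $P_k$. The operator $A=k^{-1}\Box_k$ preserves $\mathcal E_k$ and has norm at most $k^{-\eta}\le1$ there. Elements of $\mathcal E_k$ lie in the domain of every power of $\Box_k$, so they are smooth.

**Lemma 3.** *For $u\in\mathcal E_k$ and $|tz|\le\varepsilon$,*
$$|\partial^\alpha\tilde u(z)|\le C_\alpha\langle z\rangle^{n+|\alpha|}\|u\|.$$

*Proof.* Fix $z_0$ with $|tz_0|\le\varepsilon$. Put $\rho=\varepsilon/\langle z_0\rangle$ and $z=z_0+\rho y$ with $|y|\le1$. In the variable $y$,
$$Q:=\rho D(t)=\sum_\nu a_\nu(tz)\partial_{y_\nu}+\rho t^{-1}B(tz)+\rho t\,c(tz).$$
This operator is uniformly elliptic. Its coefficients are bounded in $C^\infty$, because $|\rho t^{-1}B(tz)|\le C\rho|z|\le C$ and each $y$-derivative produces a factor $\rho t$.

For $w(y)=\tilde u(z_0+\rho y)$ we have
$$\|Q^{2j}w\|_{L^2}\le\rho^{2j-n}\|A^ju\|\le\rho^{-n}\|u\|.$$
Now apply (E), noting that $\partial^\alpha w(0)=\rho^{|\alpha|}\partial^\alpha\tilde u(z_0)$. ∎

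Fix $v\in\Lambda$ with $|v|\le1$. Writing $P_k(x,y)$ for the kernel of $P_k$, put $\Phi^v=t^nP_k(\cdot,p)v$. This is the element of $\mathcal E_k$ characterized by
$$(u,\Phi^v)=t^n\langle u(p),v\rangle=(\chi_t\tilde u,\delta v)\qquad(u\in\mathcal E_k).$$
Let $\psi_N^v$ be the smooth $(0,q)$-form, compactly supported in $\Omega$, whose rescaling is
$$\tilde\psi_N^v=\chi_t\sum_{j<N}t^jg_j^v.$$

**Proposition 4.** *For every $N$, $\ \|\Phi^v-\psi_N^v\|_{L^2(M)}=O(t^N)$.*

*Proof.* We drop the superscript $v$.

*Step 1: $P_k$ kills $\mathbf H^rh$.* For $u\in\mathcal E_k$ and a series $F=\sum t^jF_j$ whose coefficients are bounded in $\mathcal F$, put
$$[u,F]=\sum_{j<N}t^j(\chi_t\tilde u,F_j).$$
By Lemma 3, each derivative of $\chi_t\tilde u$ and of $R_i\tilde u$ is bounded by $\|u\|$ times a polynomial in $|z|$ independent of $t$. So (3) gives
$$|[u,F]|\le C\|u\|,\qquad |(R_i\tilde u,F_j)|\le C_{ij}\|u\|.$$
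By the symmetry of the $H_i$, and by (2) with $N-j$ in place of $N$,
$$[u,\mathbf HF]=\sum_{j<N}t^j\Big(\sum_{i<N-j}t^iH_i\chi_t\tilde u,\ F_j\Big)=[Au,F]+O(t^N\|u\|).$$
Choose $r$ with $2\eta r\ge N$, so that $\|A^ru\|\le t^N\|u\|$. Use (7), and apply the last identity $r$ times:
$$(u,\Phi-\psi_N)=[u,\delta v-g]=[u,\mathbf H^rh]=[A^ru,h]+O(t^N\|u\|)=O(t^N\|u\|).$$
This holds for all $u\in\mathcal E_k$. Hence
$$\|\Phi-P_k\psi_N\|=O(t^N). \tag{9}$$

*Step 2: $P_k$ fixes $g$.* The formal adjoint of (2) gives
$$H(t)\tilde\psi_N=\chi_t\sum_{i,j<N}t^{i+j}H_ig_j+t^NR_N^*\sum_{j<N}t^jg_j.$$
The terms with $i+j<N$ cancel, since $\mathbf Hg=0$. As $g_j\in\mathcal S$, it follows that $\|k^{-1}\Box_k\psi_N\|=O(t^N)$. By (G),
$$\|\psi_N-P_k\psi_N\|=O(t^{N-2n_0-2}). \tag{10}$$

Finally, apply (9) and (10) with an integer $N'\ge N+2|n_0|+2$ in place of $N$, and note that $\|\psi_{N'}-\psi_N\|=O(t^N)$. ∎

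For $|v|,|w|\le1$, Proposition 4 and Lemma 2(ii) now give
$$k^{-n}\langle P_k(p,p)v,w\rangle=(\Phi^v,\Phi^w)=\sum_{i+j<N}t^{i+j}(g_i^v,g_j^w)+O(t^N)=\sum_{j<N}t^j\langle g_j^v(0),w\rangle+O(t^N).$$
Removing the cutoff $\chi_t$ here costs $O(t^\infty)$, because the $g_j$ are Schwartz functions. The odd terms vanish by Lemma 2(i). Therefore, uniformly for $p\in K$,
$$k^{-n}P_k(p,p)\sim\sum_{j\ge0}b_j(p)k^{-j},\qquad b_j(p)v:=g_{2j}^v(0). \tag{11}$$

By Lemma 2, each $b_j$ is bounded on $K$, preserves degree $q$, and vanishes in all other degrees, and $b_0=(2\pi)^{-n}|\det\dot R^L|\,I$. The construction of $b_j$ does not involve $\lambda_k$. By uniqueness of asymptotic expansions, $b_j$ does not depend on the choices made in Section 2.

This is the Theorem for $\ell=0$, apart from the smoothness of the $b_j$.

## 6. Derivatives

The remaining assertions follow from a general fact, proved by Richardson extrapolation and interpolation.

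**Lemma 5.** *Let $F_k$ be smooth functions on an open set $U\subset\mathbb R^d$. Suppose that each derivative of $F_k$ is locally $O(k^a)$ for some $a$, which may depend on the derivative. Suppose also that $F_k\sim\sum_j b_jk^{-j}$ locally uniformly, with locally bounded $b_j$. Then the $b_j$ are smooth and the expansion holds in $C^\infty(U)$.*

*Proof.* After multiplying by a cutoff, we may assume that all the functions are supported in one compact set. The Sobolev norms satisfy
$$\|F\|_\ell^2\le\|F\|_0\,\|F\|_{2\ell}, \tag{12}$$
by the Cauchy–Schwarz inequality on the Fourier side. Fix $\ell$, choose $a\ge0$ with $\|F_k\|_{2\ell}=O(k^a)$, and let $N>a$.

By Vandermonde's determinant, there are $c_0,\dots,c_{N-1}$ with $\sum_ic_i2^{-ij}=\delta_{j0}$ for $0\le j<N$. Put $S_k=\sum_ic_iF_{2^ik}$. Then
$$\|S_k-b_0\|_0=O(k^{-N}),\qquad \|S_k\|_{2\ell}=O(k^a).$$
By (12), $\|S_{2k}-S_k\|_\ell^2=O(k^{a-N})$. So $(S_{2^i})_i$ converges in the norm $\|\cdot\|_\ell$, and $\|b_0\|_\ell<\infty$.

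Since $\ell$ is arbitrary and $b_0$ is continuous (a uniform limit), $b_0$ is smooth. The sequence $k(F_k-b_0)$ now satisfies the hypotheses of the lemma. By induction, all the $b_j$ are smooth.

With $\ell$ and $a$ as above, (12) gives, for every $N$,
$$\Big\|F_k-\sum_{j<N}b_jk^{-j}\Big\|_\ell=O(k^{(a-N)/2}).$$
Given $N'$, take $N\ge a+2N'$ and move the terms with $j\ge N'$ into the error, which is then $O(k^{-N'})$. Sobolev's inequality finishes the proof. ∎

It remains to check the polynomial bounds for $P_k(x,x)$. Fix $p$ and use the frame of Section 2 on $|z|<\varepsilon$. Undoing the dilation in Lemma 3 gives
$$|\partial^\alpha u(z)|\le C_\alpha k^{n+|\alpha|}\|u\|\qquad(u\in\mathcal E_k).$$
By Taylor's formula, the evaluation map $\mathrm{ev}_z:\mathcal E_k\to\Lambda$ is therefore smooth in $z$ in operator norm, with $\|\partial^\alpha\mathrm{ev}_z\|\le C_\alpha k^{n+|\alpha|}$. Since
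$$P_k(z,z)=V(z)^{-1}\,\mathrm{ev}_z\,\mathrm{ev}_z^*,$$
every derivative of $P_k(z,z)$ is bounded by a power of $k$.

Lemma 5, applied to the matrix entries in (11), shows that the $b_j$ are smooth and that (11) holds in $C^\infty(\Omega)$. This proves the Theorem. ∎
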